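\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Ann}{\operatorname{Ann}}

\begin{document}

\title[A short proof that $1/f$ generates $R_f$]
{A short proof that $1/f$ generates the $D$--module $R_f$
in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a ring of polynomials or of formal power series over a
field $k$ of characteristic $p>0$. Alvarez-Montaner, Blickle and
Lyubeznik proved that every element of a localization $R_f$ is
obtained by applying a $k$-linear differential operator to
$\frac1f$. We give a direct proof that treats both rings at once.
Its only input from commutative algebra is that a Noetherian ring of
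dimension zero is Artinian. The same argument covers all regular
$F$-finite rings and all finitely generated unit $R[F]$--modules.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be one of the rings $k[x_1,\dots,x_d]$ and
$k[[x_1,\dots,x_d]]$, where $k$ is a field, and let $0\ne f\in R$.
The ring $D_{R|k}$ of $k$-linear differential operators acts on
$R_f$, and one may ask whether $\frac1f$ is a generator. In
characteristic zero the answer depends on the integer roots of the
Bernstein--Sato polynomial, and it is negative already for
$f=x_1^2+x_2^2+x_3^2+x_4^2$; see \cite[\S1]{ABL}. In positive
characteristic there is no obstruction. Our aim is a short proof of
this fact.

\begin{theorem}[{\cite[Thm.~1.1]{ABL}}]\label{main}
If $k$ is any field of characteristic $p>0$ and $R$ is
$k[x_1,\dots,x_d]$ or $k[[x_1,\dots,x_d]]$, then
$R_f=D_{R|k}\cdot\frac1f$ for all non-zero $f\in R$.
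\end{theorem}

In \cite{ABL} polynomials are handled by a degree estimate. Power
series are handled by Frobenius descent together with Lyubeznik's
theorem that $R_f$ has finite length \cite{Lyu}. Blickle,
Musta\c{t}\u{a} and Smith \cite[Thm.~2.11]{BMS} extended the second
argument to all regular $F$-finite domains. Blickle \cite{Bli} gave
another proof, based on the Artin--Rees lemma and a theorem of
Chevalley.

The shortest earlier route we know that includes power series combines
\cite[\S3]{ABL} with a lemma of Gabber \cite[Lem.~13.1]{Gab}, for
which see also \cite[\S2.2]{BB}. One constructs the Frobenius root
ideals $I_s(f^{p^s-1})$, shows that their stabilization implies the
theorem, and identifies them with the iterated images of a
$p^{-1}$-linear map. Gabber's argument then shows that such images
commute with localization, that the supports of their successive
quotients are eventually constant, and that the constant support can
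have no generic point.

We work instead with ideals that are read off from the statement to
be proved:
\[
 J_s=\Big\{r\in R \ \Big|\ \Big(\frac rf\Big)^{p^s}\in
 D_{R|k}\cdot\frac1f\Big\}.
\]
The theorem says that their intersection is $R$. For perfect $k$, a
computation of a few lines shows that if $cJ_s\subseteq J_{s+1}$ for
a \emph{single} $s$, then a power of $c$ lies in the intersection. On
the other hand, such a $c$ can be found outside any minimal prime of
the intersection. Hence there is no such prime. The Frobenius root
ideals, their description as iterated images, the stabilization of
supports and the translation back to operators all drop out.

Two ideas are adapted from Gabber's proof: gaining finiteness at a
minimal prime, and using the inequality $p\ge2$ to make a containment
reproduce itself. The coordinate projections and the operator
$F\delta\pi$ used below occur in the proofs of
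\cite[Lem.~3.1, Cor.~3.6]{ABL}, and Lemma~\ref{frob} is an elementwise
form of Frobenius descent. The restriction of operators to a direct
summand, which we use for imperfect fields, comes from
\cite[Prop.~3.1]{Smi} and \cite[Lem.~3.1]{AHN}. None of these results
is assumed here.

Section~2 fixes notation. Section~3 contains the whole proof of
Theorem~\ref{main}, and also proves \cite[Thm.~4.1]{ABL}. In
Sections~4 and~5 we check that the argument yields the more general
generation theorems of \cite{ABL} as well.

\section{Differential operators and the Frobenius map}

All rings $R$ are commutative of characteristic $p$. We write
$F(r)=r^p$, we abbreviate $p^s$ to $q$, and we let $R^q$ be the
subring of $q$-th powers. The ring $R$ is \emph{$F$-finite} if it is a
finite $R^p$--module. Everything in this section is standard.

\subsection{Differential operators}
An additive map $\delta:R\to R$ is a \emph{differential operator} if,
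for some $m$, all commutators $[\cdots[\delta,r_0],\dots,r_m]$ with
$r_i\in R$ vanish. These maps form a ring $D_R$. Put
$D^{(s)}_R=\End_{R^q}(R)$. Taking the commutator with $r$ a total of
$q$ times amounts to taking it once with $r^q$, so
$D_R\subseteq\bigcup_sD_R^{(s)}$. If $R$ is $F$-finite, then
\[
 D_R=\bigcup_sD_R^{(s)}.
\]
Indeed, $D_R^{(s)}$ is a module over $R\otimes_{R^q}R$, and
commutators are given by the elements $1\otimes r-r\otimes1$. These
are nilpotent and generate a finitely generated, hence nilpotent,
ideal. Note that $D_R=D_{R|k}$ whenever $k\subseteq R^q$ for all $q$,
for instance when $k$ is a perfect subfield.

An operator $\delta\in D_R^{(s)}$ has a unique additive extension to
$R_f$ that commutes with $f^q$, namely
$\delta(r/f^{qn})=\delta(r)/f^{qn}$. This is the usual action of
differential operators on $R_f$.

\subsection{Coordinates}
Let $R$ be a polynomial or power series ring over a perfect field.
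The monomials $b_i$ with all exponents less than $q$ are a basis of
$R$ over $R^q$. The coordinate projections are therefore finitely many
operators $\delta_i\in D_R^{(s)}$ with
\begin{equation}\label{coord}
 \delta_i(R)\subseteq R^q\quad\text{and}\quad
 r=\sum_ib_i\,\delta_i(r)\quad\text{for all }r\in R.
\end{equation}
For $q=p$, the $p$-th root of the coordinate at the monomial $1$ is an
additive map $\pi:R\to R$ with
\begin{equation}\label{split}
 \pi(a^pr)=a\,\pi(r)\quad\text{and}\quad\pi(a^p)=a.
\end{equation}
It extends to $R_f$ by $\pi(r/f^{pn})=\pi(r)/f^n$, and \eqref{split}
remains true there.

Although Theorem~\ref{main} does not need it, such $b_i$, $\delta_i$
and $\pi$ exist in every regular $F$-finite ring. In that case $R$ is
flat over $R^q$ by Kunz's theorem \cite{Kun}, hence finitely generated
projective, and \eqref{coord} is the dual basis lemma. Locally $1$ is
part of an $R^p$-basis, so $R/R^p$ is projective. Thus there is an
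$R^p$-linear retraction $R\to R^p$, and $\pi$ is its $p$-th root.

\section{A chain of ideals and the proof of the theorem}

Let $R$ be a polynomial or power series ring over a perfect field or,
more generally, a regular $F$-finite ring. Fix $f\in R$ and write
$D=D_R$.

\begin{lemma}\label{frob}
For $u,v\in R_f$ we have $v\in Du$ if and only if $v^p\in Du^p$.
\end{lemma}

\begin{proof}
Let $\delta\in D^{(s)}$. By \eqref{split}, $F\delta\pi\in D^{(s+1)}$
and $\pi\delta F\in D^{(s)}$. If $v=\delta(u)$, then
$v^p=F\delta\pi(u^p)$. If $v^p=\delta(u^p)$, then $v=\pi\delta F(u)$.
\end{proof}

Put $M=D\cdot\frac1f$ and consider the ideals
\[
 J_s=\{r\in R\mid (r/f)^{p^s}\in M\},\qquad J=\bigcap_{s\ge0}J_s.
\]
Since $M\subseteq D\cdot\frac1{f^p}$, the lemma shows that $v^p\in M$
implies $v\in M$. Hence $J_0\supseteq J_1\supseteq\cdots$.

\begin{proposition}\label{key}
If $c\in R$ and $cJ_s\subseteq J_{s+1}$ for some $s$, then a power of
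$c$ lies in $J$.
\end{proposition}

\begin{proof}
With $\delta_i$ as in \eqref{coord}, write $\delta_i(f^{q-1})=r_i^q$.
Then $(r_i/f)^q=\delta_i(1/f)$, so $r_i\in J_s$, and
$1/f=\sum_ib_i(r_i/f)^q$. Multiply this equation by $c^q$ and raise it
to the $p$-th power. As $cr_i\in J_{s+1}$, we obtain
\begin{equation}\label{step}
 \frac{c^{pq}}{f^p}=\sum_ib_i^p\Big(\frac{cr_i}{f}\Big)^{pq}\in M.
\end{equation}
So $c^{pq}/f^p=\delta(1/f)$ for some $\delta\in D^{(t)}$, and we may
take $t>s$.

Put $y=c^{p^t}$ and $u=y/f$. Since $\delta$ commutes with $y$, we have
$\delta(u)=yc^{pq}/f^p$. The numerator divides $y^2$, hence $y^p$, so
$u^p\in Du$. Repeated use of Lemma~\ref{frob} now gives
\[
 M\supseteq Du\supseteq Du^p\supseteq Du^{p^2}\supseteq\cdots,
\]
and therefore $y\in J$.
\end{proof}

\begin{theorem}\label{ffinite}
$R_f=D\cdot\frac1f$.
\end{theorem}

\begin{proof}
Suppose $J\ne R$, and let $P$ be a prime minimal over $J$. The ring
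$R_P/JR_P$ is Artinian, so $J_sR_P=J_{s+1}R_P$ for some $s$. As $J_s$
is finitely generated, $cJ_s\subseteq J_{s+1}$ for some $c\notin P$.
This contradicts Proposition~\ref{key}. Hence $1\in J$. So $M$
contains every $1/f^{p^s}$, and $M=R_f$.
\end{proof}

\subsection{The case of an arbitrary coefficient field}
Let $R\subseteq S$ be $k$-algebras and let $\rho:S\to R$ be an
$R$-linear retraction. For $\delta\in D_{S|k}$ put
$\bar\delta=\rho\circ\delta|_R$. This map is $k$-linear, and
$[\bar\delta,r]=\overline{[\delta,r]}$ for $r\in R$, so
$\bar\delta\in D_{R|k}$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $K$ be the perfect closure of $k$, and let $S$ be the
corresponding polynomial or power series ring over $K$. A $k$-linear
retraction $K\to k$, applied to each coefficient, gives an $R$-linear
retraction $\rho:S\to R$, which localizes to $S_f\to R_f$. Given $n$,
Theorem~\ref{ffinite} provides $s$ and
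$\delta\in D_S^{(s)}\subseteq D_{S|k}$ with $\delta(1/f)=1/f^n$. Then
$\bar\delta$ commutes with $f^q$, and
\[
 \bar\delta\Big(\frac1f\Big)=\frac{\rho\delta(f^{q-1})}{f^q}
 =\rho\Big(\frac1{f^n}\Big)=\frac1{f^n}.\qedhere
\]
\end{proof}

Here is a small instance of the computation \eqref{step}. Take $p=2$
and $f=x_1^2+x_2^3$, so that $1/f=(x_1/f)^2+x_2(x_2/f)^2$. Over $R^4$,
the coordinates of $f^3$ at the monomials $x_1^2$ and $x_1^2x_2^2$ are
$x_1^4$ and $x_2^4$. Hence $x_1,x_2\in J_2$, and squaring gives
$1/f^2=(x_1/f)^4+x_2^2(x_2/f)^4\in M$.

\section{The case of a unit $R[F]$--module}

Let $N$ be an $R$--module with an additive map $F:N\to N$ such that
$F(rn)=r^pF(n)$. It is a \emph{unit $R[F]$--module} if the map
$R\otimes_{F,R}N\to N$, $r\otimes n\mapsto rF(n)$, is bijective. Then
$R\otimes_{F^s,R}N\cong N$ for every $s$, and differential operators
act on $N$ by
\[
 \delta\big(rF^s(n)\big)=\delta(r)F^s(n)\qquad(\delta\in D_R^{(s)}).
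\]
For a subset $U\subseteq N$ we write $RU$ and $DU$ for the
$R$--submodule and the $D_R$--submodule it generates. A \emph{root} of
$N$ is a finitely generated $R$--submodule $U$ with
$U\subseteq RF(U)$ and $N=\bigcup_sRF^s(U)$. The finitely generated
unit modules are those that have a root \cite[\S4]{ABL}. For example,
$R\cdot\frac1f$ is a root of $R_f$.

In the rest of this section $R$ is regular and $F$-finite. This
includes the rings of \cite[\S4]{ABL}.

\begin{lemma}\label{frobN}
Let $N$ be a unit $R[F]$--module, $U\subseteq N$ a subset and
$v\in N$. Then $v\in DU$ if and only if $F(v)\in DF(U)$.
\end{lemma}

\begin{proof}
By \eqref{split}, the rule $\pi_N(rF(n))=\pi(r)n$ defines an additive
left inverse of $F$ on $N$. The two implications follow from the
identities
\[
 F(\delta n)=(F\delta\pi)\cdot F(n),\qquad
 \pi_N(\delta\cdot F(n))=(\pi\delta F)\cdot n
\]
for $\delta\in D^{(s)}$ and $n\in N$. It suffices to check these for
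$n=rF^s(m)$. Both sides of the first are then
$\delta(r)^pF^{s+1}(m)$, and both sides of the second are
$\pi(\delta(r^p))F^s(m)$.
\end{proof}

\begin{theorem}\label{unit}
Let $N$ be a unit $R[F]$--module and $U$ a finitely generated
$R$--submodule with $U\subseteq RF(U)$. Then $F^s(U)\subseteq DU$ for
all $s$. In particular, every root of $N$ generates $N$ over $D$.
\end{theorem}

\begin{proof}
Put $L_s=\{u\in U\mid F^s(u)\in DU\}$ and $L=\bigcap_sL_s$. Since
$DU\subseteq DF(U)$, these submodules descend by Lemma~\ref{frobN}.
Suppose $L\ne U$, and let $P$ be a prime minimal over $\Ann(U/L)$.
Then $(U/L)_P$ has finite length, so $cL_s\subseteq L_{s+1}$ for some
$s$ and some $c\notin P$.

Let $u\in U$. Since $U\subseteq RF^s(U)$, we can write
$u=\sum_jr_jF^s(u_j)$ with $u_j\in U$. With $\delta_i$ as in
\eqref{coord}, write $\delta_i(r_j)=r_{ij}^q$ and put
$v_i=\sum_jr_{ij}u_j$. Then $F^s(v_i)=\delta_iu$, so $v_i\in L_s$, and
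$u=\sum_ib_iF^s(v_i)$. Hence
\[
 c^{pq}F(u)=\sum_ib_i^pF^{s+1}(cv_i)\in DU.
\]
As $U$ is finitely generated, $c^{pq}F(U)\subseteq D^{(t)}U$ for some
$t>s$. For $y=c^{p^t}$ it follows that
\[
 F(yU)=y^pF(U)\subseteq yD^{(t)}U=D^{(t)}(yU).
\]
By Lemma~\ref{frobN}, $F^{j+1}(yU)\subseteq DF^j(yU)$ for all $j\ge0$.
Thus $yU\subseteq L$, so $y\in P$, a contradiction.
\end{proof}

This contains \cite[Cor.~4.4]{ABL}. It also gives
\cite[Thm.~4.3]{ABL}:

\begin{corollary}
Let $N$ be a finitely generated unit $R[F]$--module. If
$M\subseteq N$ is a $D$--submodule with $M\subseteq RF(M)$, then
$M=RF(M)$.
\end{corollary}

\begin{proof}
Let $U$ be the intersection of $M$ with a root of $N$. Frobenius is
flat, so the operation $V\mapsto RF^s(V)$ on submodules of $N$
preserves finite intersections. Hence $U\subseteq RF(U)$ and
$M\subseteq\bigcup_sRF^s(U)$. By Theorem~\ref{unit},
$F(M)\subseteq DU\subseteq M$.
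\end{proof}

\section{The case of an algebra over $k[[x_1,\dots,x_d]]$}

The retraction used in Section~3 also yields
\cite[Thms.~5.1, 5.2]{ABL}, and for $d=0$ it yields
\cite[Cor.~5.3]{ABL}. Let $k$ be a field of characteristic $p$ with
perfect closure $K$, and let $A=k[[x_1,\dots,x_d]]$.

\begin{theorem}
Let $R$ be a finitely generated $A$-algebra for which
$S=K[[x_1,\dots,x_d]]\otimes_AR$ is regular. If $U$ is a root of a
unit $R[F]$--module $N$, then $N=D_{R|k}U$. In particular,
$R_f=D_{R|k}\cdot\frac1f$ for every $f\in R$.
\end{theorem}

\begin{proof}
The ring $S$ is $F$-finite and contains $K$, so $D_S=D_{S|k}$. The
coefficientwise retraction $K[[x_1,\dots,x_d]]\to A$ induces an
$R$-linear retraction $\rho:S\to R$. By base change, $S\otimes_RN$ is
a unit $S[F]$--module with $F(a\otimes n)=a^p\otimes F(n)$. Define
$\rho_N:S\otimes_RN\to N$ by $\rho_N(a\otimes n)=\rho(a)n$. For
$\delta\in D_S^{(s)}$ and $n\in N$ we have
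\[
 \rho_N\big(\delta(1\otimes n)\big)=\bar\delta\,n,
\]
because for $n=rF^s(m)$ both sides equal $\rho(\delta(r))F^s(m)$.

Let $u\in U$ and $j\ge0$. Theorem~\ref{unit}, applied to the $S$-span
of $1\otimes U$, gives
$1\otimes F^j(u)=\sum_i\gamma_i(1\otimes u_i)$ with $\gamma_i\in D_S$
and $u_i\in U$. Applying $\rho_N$, we get
$F^j(u)=\sum_i\bar\gamma_iu_i\in D_{R|k}U$. The elements $F^j(u)$
generate $N$ over $R$, so $N=D_{R|k}U$.
\end{proof}

\end{document}
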